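# Exact Aging Exponents in a Solvable Model of Self-Organized Criticality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the infinite avalanche of the multi-trait Bak-Sneppen model ages, and we calculate its aging exponent, which was known only from simulations. At any fixed age, first returns decay with exponent $\tau_{\rm first}+r$, where $r=1/4$, $(\sqrt2-1)/2$ and $(\sqrt{17}-3)/8$ in $d=1,2,3$. This confirms the conjectured value $1/4$ in one dimension and refutes it in two. Our bounds are uniform in the age. They establish scaling in the ratio of time to age for $d=3$. For $d=1,2$ the amplitude of the tail slowly fades with age and uncovers a second regime, with exponent $r+1/2$.

PACS numbers: 64.60.Lx, 05.40.+j, 05.70.Ln

---

Self-organized criticality (SOC) [1] is the tendency of slowly driven systems to settle into a state with avalanches of all sizes. The Bak-Sneppen model [2] is a standard example, and its stationary behavior is described by a detailed scaling theory [3]. Rigorous work has concentrated on its threshold and stationary state [4]. The multi-trait version has $M$ barriers per site and reduces to the original model for $M=1$. For $M=\infty$ it is tractable but keeps its spatial correlations [5]. There the avalanche dimension is $D=4$, and the stationary first-return exponent is $\tau_{\rm first}=2-d/4$.

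Here we determine how the $M=\infty$ model ages in every dimension below four. The aging exponent is irrational for $d=2,3$, so it is not a rational combination of the stationary exponents. The joint dependence on age and time is also richer than a single scaling function allows.

A system ages when its relaxation depends on how long it has already evolved, as in a quenched glass [6]. Boettcher and Paczuski [7] discovered this effect in simulations of Bak-Sneppen avalanches. For a site updated at age $t_w$ of an infinite avalanche, they described the probability of a first return $t$ steps later by

$$P_{\rm first}(t_w;t)\sim t^{-\tau_{\rm first}}f(t/t_w),\qquad f(x\gg1)\sim x^{-r},\tag{1}$$

and asked whether $r$ follows from the stationary exponents. Boettcher [8] refined their estimates to $r=0.45\pm0.05$ in $d=1$ and $r=0.23\pm0.05$ in $d=2$. From simulations of the $M=\infty$ model he conjectured $r=1/4$ in both dimensions. To our knowledge, $r$ has not been derived for any $M$.

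Let $Q(s,t)=\sum_{t'>t}P_{\rm first}(s;t')$ be the probability that the site updated at time $s$ is not updated in the next $t$ steps. In place of the age bins of Refs. [7,8] we use the average $\bar Q(t_w,t)=t_w^{-1}\sum_{s<t_w}Q(s,t)$. Define $a>0$, $\theta$ and $r$ by

$$a(a+d-2)=4(4-d),\qquad \theta=a/4,\qquad r=\theta-(1-d/4),\tag{2}$$

and an amplitude $\eta$ by the last column of this table.

| $d$ | $a$ | $r$ | $\eta(t_w)$ |
|---|---|---|---|
| 1 | $4$ | $1/4$ | $t_w^{-1/12}$ |
| 2 | $2\sqrt2$ | $(\sqrt2-1)/2\approx0.207$ | $(\ln t_w)^{1-\sqrt2}$ |
| 3 | $(\sqrt{17}-1)/2$ | $(\sqrt{17}-3)/8\approx0.140$ | $1$ |

Our main result is that, for $M=\infty$, $d\le3$, every $0<\kappa<1$ and all $t\ge t_w\ge2$,

$$c\,\beta\;\le\;t^{1-d/4}\Big(\frac t{t_w}\Big)^{r}\,\bar Q(t_w,t)\;\le\;C_\kappa\,\beta^{1-\kappa},\qquad \beta=\eta(t_w)+\Big(\frac{t_w}t\Big)^{1/2}.\tag{3}$$

The positive constants do not depend on $t$ or $t_w$. Moreover, at each fixed age $s$, with no averaging,

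$$Q(s,t)\asymp t^{-(1-d/4+r)},\tag{4}$$

where $\asymp$ means equality up to bounded factors. At $t=t_w$, Eq. (3) gives the stationary power $t^{-(\tau_{\rm first}-1)}$. At fixed age the decay is faster by exactly $t^{-r}$.

Some ingredients of the proof have precedents. The hitting probability in Eq. (9) was found exactly for $d=1$ in Ref. [5], and asymptotically by Le Gall and Lin [9] for branching walks with independent steps. The number $2+4r$ is the exponent of Mytnik and Perkins [10] for the boundary of super-Brownian motion, and Eq. (10) is a lattice analogue of one of their estimates. Le Gall [11] recently studied the probability that a conditioned branching walk avoids a point. Equations (15) and (16) are of this kind, and we claim no novelty for them. These works do not involve the order of the updates, which is what produces aging and is the main subject below.

In the $M=\infty$ model, an update removes the smallest barrier and creates one fresh uniform barrier on each of the $K=2d$ neighboring sites. No low barrier is ever overwritten [5]. We rescale the barriers to be uniform on $[0,K]$, so that the critical threshold is $1$. They form a $K$-ary tree in which each vertex has one child at each neighboring site. A vertex is *active* if its barrier is below $1$. The *$\rho$-cluster* of a vertex consists of that vertex and the descendants reached through barriers below $\rho$. The word cluster alone means $\rho=1$. The avalanche $\mathcal T$ is the cluster of the root, a critical Galton-Watson tree.

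Let $I_n$ be the first $n$ updated vertices, and let $\partial I_n$ be their children outside $I_n$. The next update is the vertex of $\partial I_n$ with the smallest barrier. This is Prim's algorithm [12], and it obeys the following rule.

> **(O)** If neither of two vertices descends from the other, compare the largest barriers on the two paths leading to them from their last common ancestor, which is excluded. The vertex with the smaller maximum is updated first.

Indeed, when the larger maximum is selected, the other path must be complete, since it would otherwise offer a smaller barrier. After time $n$ the same rule holds with $I_n$ contracted to a point. The *level* of a vertex in a cluster is the largest barrier on the path to it, excluding the cluster's root. By (O), lower levels are updated first.

The infinite avalanche has the law $\mathbb P_\infty=\lim_{N\to\infty}\mathbb P(\,\cdot\mid|\mathcal T|>N)$, which is Kesten's tree [13]. It has a *spine* $b_0,b_1,\dots$ whose sites $X_i$ perform a simple random walk and whose barriers are independent and uniform on $[0,1]$. Each $b_i$ has $K-1$ ordinary further children, and the clusters of the active ones are its *side branches*. If $Z_h$ counts generation $h$ of $\mathcal T$, then $\mathbb P_\infty(E)=\mathbb E[Z_h;E]$ for events $E$ determined by generations up to $h$. Also, summing an expectation over the vertices of generation $k$ amounts to averaging over a spine of length $k$. We call this the many-to-one formula.

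We write $\lesssim$ for inequality up to a constant that depends only on $d$ and on the auxiliary exponents $\kappa,\delta$. Integer parts are suppressed. With $\mathcal T_\epsilon$ a $(1-\epsilon)$-cluster, we use the standard facts [14]

$$\begin{gathered}\mathbb P(Z_h>0)\lesssim h^{-1},\qquad \mathbb EZ_h^2\lesssim h,\qquad \mathbb P(|\mathcal T|>n)\lesssim n^{-1/2},\\ \mathbb E|\mathcal T_\epsilon|=1/\epsilon,\qquad \mathbb P(|\mathcal T_\epsilon|>n)\gtrsim n^{-1/2}\quad(\epsilon\le n^{-1/2},\ n\ge2).\end{gathered}\tag{5}$$

The number $Z_{<h}$ of vertices in the first $h$ generations satisfies

$$\mathbb E\exp\big(Z_{<h}/4h^2\big)\le1+1/(2h).\tag{6}$$

To see this, put $\lambda=1/(4h^2)$ and $s_j=\mathbb Ee^{\lambda Z_{<j}}-1$. Then $s_{j+1}\le e^{\lambda+s_j}-1$, and induction gives $s_j\le2\lambda j$ for $j\le h$.

It is convenient to count abandoned sites. Let $B(n,t)$ be the mean number, under $\mathbb P_\infty$, of sites visited by $I_n$ and not by the next $t$ updates. Considering the last visit to each site before time $n$ gives $B(n,t)\le n\bar Q(n,t)\le B(n,t-n)$ for $t\ge n$. Hence Eq. (3) follows from $B(n,0)\lesssim n^{d/4}$ and

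$$\beta\;\lesssim\;\frac{B(n,t)}{n^{d/4}(n/t)^\theta}\;\lesssim\;\beta^{1-\kappa}\qquad(t\ge n=t_w\ge2).\tag{7}$$

We first collect estimates on clusters, the spine and the history $I_n$. We then prove the upper bound in Eq. (7), and finally the lower bound.

Let $u(x)$ be the probability that a cluster rooted at $x$ visits the origin. It is the smallest function with values in $[0,1]$ such that $u(0)=1$ and $u\ge F(u)$ off the origin, where

$$F(g)(x)=1-\prod_{|e|=1}\big[1-g(x+e)/K\big].\tag{8}$$

In fact $u=F(u)$ off the origin. We claim that for every $0<\delta<4r$,

$$u(x)=A|x|^{-2}\big[1+O(|x|^{-\delta})\big],\qquad A=4(4-d)/(K-1).\tag{9}$$

Furthermore, suppose that $g\ge F(g)$ off the origin, and that $g\gtrsim\ell^{-2}$ on a large shell $\ell\le|x|<\ell+1$. Then

$$u(x)-g(x)\lesssim\ell^{\delta}(1+|x|)^{-2-\delta}\quad\text{for all }x.\tag{10}$$

To prove both, set $\phi=-K\ln(1-g/K)$ and define $\psi$ by $\psi(\phi)=-\ln(1-g)$. Let $\mathcal P$ denote averaging over neighbors. Then $g\ge F(g)$ reads $\mathcal P\phi\le\psi(\phi)$. The derivative $\psi'=[K-(K-1)e^{\phi/K}]^{-1}$ is increasing and convex. So $\psi(\phi)-\phi$ is increasing, is at least $(K-1)\phi^2/2K$, and equals this up to $O(\phi^3)$. The maximum principle therefore compares sub- and supersolutions outside a ball.

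Try $\phi_\pm=A|x|^{-2}Y$ with $Y=[1+(\xi/|x|)^\delta]^{\pm1}$ and $\xi\ge1$. With primes denoting derivatives in $\ln|x|$, Taylor expansion gives

$$\begin{aligned}\mathcal P\phi_\pm-\phi_\pm-\frac{K-1}{2K}\phi_\pm^2=\frac{A}{K|x|^4}\big[&Y''-(6-d)Y'\\&+2(4-d)Y(1-Y)+O(Y|x|^{-2})\big],\end{aligned}\tag{11}$$

uniformly in $\xi$. Put $\gamma=2(4-d)-(6-d)\delta-\delta^2$, which is positive because $\delta=4r$ is its positive root. Apart from the error term, the bracket is at most $-\gamma Y(Y-1)$ for $\phi_+$ and at least $\gamma Y(1-Y)$ for $\phi_-$. Since $|Y-1|\ge|x|^{-\delta}/2$, these terms dominate the error and the cubic part of $\psi(\phi_-)$. Thus $\phi_+$ is a supersolution and $\phi_-$ a subsolution outside a ball that does not depend on $\xi$.

Taking $\xi$ a large constant proves Eq. (9). Taking $\xi$ a large multiple of $\ell$ in $\phi_-$ proves Eq. (10) outside the shell, and inside it the bound follows from Eq. (9). The one-dimensional $\phi_+$, applied to a single coordinate, also shows that a cluster extends to distance $R$ with probability $O(R^{-2})$.

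The hitting probability $u_\epsilon$ of a $(1-\epsilon)$-cluster obeys

$$u_\epsilon\ge u-2\epsilon.\tag{12}$$

For $\epsilon\le1/2$ put $\tilde u=2\epsilon+(1-2\epsilon)u_\epsilon$. Then $1-\tilde u/K\ge(1-2\epsilon/K)[1-(1-\epsilon)u_\epsilon/K]$. Multiplying over neighbors gives $\tilde u\ge F(\tilde u)$ off the origin. Minimality yields $u\le\tilde u$, which proves Eq. (12).

Now consider the spine, and let $\phi$ correspond to $g=u$. Given the walk, the side branches of $b_i$ avoid the origin with probability $\exp[-\mathcal P\phi(X_i)+\phi(X_{i+1})/K]$. So, up to bounded factors, the first $k$ steps and their side branches avoid it with probability

$$\Pi_k=\mathbf 1\{X_0,\dots,X_k\ne0\}\,\exp\Big[-\sum_{i<k}V(X_i)\Big],\qquad V=\mathcal P\phi-\phi/K.\tag{13}$$

Up to bounded factors, this weight is unchanged when the path is reversed. The potential is positive and bounded. Since $4r>1/2$, Eq. (9) gives

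$$V(x)=\frac{a(a+d-2)}{K|x|^2}\big[1+O(|x|^{-1/2})\big].\tag{14}$$

Let $\sigma_R$ be the first time that $|X_i|\ge R$. For a walk started at $x\ne0$ and a suitable constant $C_1$,

$$\mathbb E_x\Pi_k\lesssim(|x|^2/k)^{a/2},\tag{15}$$

$$\mathbb E_x[\Pi_{\sigma_R};\ \sigma_R\le C_1R^2]\gtrsim(|x|/R)^a\qquad(|x|\le R).\tag{16}$$

To prove these, take $h_+=|x|^a+|x|^{a-1/4}+C$ and $h_-=\max(|x|^a-|x|^{a-1/4}-C,0)$. For large $C$ we have $e^{-V}\mathcal Ph_+\le h_+$ and $e^{-V}\mathcal Ph_-\ge h_-$ off the origin. Far away this follows from Eq. (14) and Taylor expansion. Near the origin it follows from $V>0$ and $h_-=0$. Optional stopping gives $\mathbb E_x\Pi_{\sigma_R}\asymp(|x|/R)^a$. For small $x$, the lower bound first uses finitely many outward steps.

Next let $2^J\le\sqrt k<2^{J+1}$. If $\sigma_{2^J}\le k$, then $\Pi_k\le\Pi_{\sigma_{2^J}}$. Otherwise there is a first $j\le J$ with $\sigma_{2^j}-\sigma_{2^{j-1}}\ge k2^{j-J-1}$. That case contributes at most $C(|x|/2^j)^a\exp(-c2^{J-j})$, and summing over $j$ proves Eq. (15). Subtracting Eq. (15) with $k=C_1R^2$ from $\mathbb E_x\Pi_{\sigma_R}$ proves Eq. (16).

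If the side branches are restricted to barriers below $1-\epsilon$, Eq. (12) shows that the avoidance probability grows by at most $e^{6\epsilon}$ per step. Using only the first $\min(k,1/\epsilon)$ steps, we obtain in that case the bound

$$C\,\big[\,|x|^2\max(\epsilon,1/k)\big]^{a/2}.\tag{17}$$

We turn to the history $\mathcal F_n$, which consists of $I_n$ and its barriers. Let $H$ be the height of $I_n$, and let $\Lambda$ be the spatial diameter of $I_n\cup\partial I_n$. Let $1-\epsilon_n$ be the largest barrier in $I_n$, excluding the root. Under $\mathbb P$, given $\mathcal F_n$, the barriers of the vertices $y\in\partial I_n$ are independent and uniform on $(m_y,K)$. Here $m_y\le1-\epsilon_n$ is the largest barrier updated after the parent of $y$, or $0$ if there is none. So $y$ is active with probability $p_y=(1-m_y)/(K-m_y)\le1/2$. Put $W=\sum_yp_y$. We claim that

$$\mathbb P_\infty(b_k\in I_n)+\mathbb P_\infty(H\ge k)\lesssim e^{-ck/\sqrt n},\qquad \mathbb P_\infty(\epsilon_n\le\epsilon)\lesssim\epsilon\sqrt n,\tag{18}$$

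and that all moments of $\Lambda/n^{1/4}$ and $W/\sqrt n$ under $\mathbb P_\infty$ are bounded uniformly in $n$. In particular, $B(n,0)\lesssim n^{d/4}$.

Except with probability $Ce^{-ck/\sqrt n}$, a barrier in the second half of $b_1,\dots,b_k$ exceeds $\rho=1-n^{-1/2}$. By (O), the parts below $\rho$ of the side branches in the first half then precede $b_k$. By Eq. (5), each side child supplies more than $n$ vertices with probability $\gtrsim n^{-1/2}$. This proves the bound for $b_k$.

If $H\ge k$, some vertex of generation $k/2$ lies in $I_n$ and has a descendant in generation $k$. The many-to-one formula gives $\mathbb P(H\ge k)\lesssim k^{-1}e^{-ck/\sqrt n}$. The Cauchy-Schwarz inequality with $\mathbb EZ_k^2\lesssim k$ transfers this to $\mathbb P_\infty$.

Similarly, stop each ancestral line when it first reaches distance $R/2$. For $R\ge\sqrt k$, this shows that the first $k$ generations reach distance $R$ with $\mathbb P$-probability $\lesssim e^{-cR^2/k}R^{-2}$. The same transfer, with the bound on $H$, gives exponential tails for $\Lambda/n^{1/4}$.

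Under $\mathbb P$, the number $N_n$ of active vertices in $\partial I_n$ is a centered random walk with bounded steps, stopped at $0$. Induction on $q$, starting from Eq. (5) and $\mathbb EN_n=1$, gives $\mathbb EN_n^{q+1}\lesssim n^{q/2}$. The law of $\mathcal F_n$ under $\mathbb P_\infty$ is that under $\mathbb P$ weighted by $W=\mathbb E[N_n|\mathcal F_n]$. Jensen's inequality gives the moments of $W$.

Finally, $\epsilon_n\le\epsilon$ forces $|\mathcal T_\epsilon|<n$. Under $\mathbb P_\infty$ the law of $\mathcal T_\epsilon$ is weighted by its mean number of active boundary vertices, which is at most $2\epsilon|\mathcal T_\epsilon|$. The probability is therefore at most $2\epsilon\,\mathbb E\min(|\mathcal T|,n)\lesssim\epsilon\sqrt n$.

The central step is a bound on the future, given the history. Fix $0<\kappa<1/4$ and a site $x$ visited by $I_n$. Write $X(y)$ for the site of $y$, and put

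$$\zeta(x)=\prod_{y\in\partial I_n}\big[1-p_y\,u(X(y)-x)\big],\qquad \omega=\kappa\min(\epsilon_n,1/W),\qquad k_0=\Lambda^2+W .$$

Let $\mathcal A$ be the event that the next $t$ updates avoid $x$. We show that

$$\mathbb P_\infty(\mathcal A\,|\,\mathcal F_n)\lesssim\Big(\frac{\Lambda^4}t\Big)^{\theta}\Big[\zeta(x)^{1-2\kappa}+e^{-c(\omega^2t)^{1/3}}\Big]+e^{-ct/k_0^2}.\tag{19}$$

We may assume $k_0\le\sqrt t$. In this argument generations are counted from $\partial I_n$, and all expectations are conditional on $\mathcal F_n$. Let $E_k$ be the event that generation $k$ is reached before the activity returns to $x$. Let $k$ run through the numbers $6\cdot2^j$, from the first one above $k_0$ to the first one above $\sqrt t$. On $\mathcal A$, one of the following occurs:

- $Z_{<k}\ge t$ for the smallest $k$;
- $E_k\cap\{Z_{<2k}\ge t\}$ for some $k$;
- $E_k$ for the largest $k$.

Each event $E$ in this list has probability $\mathbb E[Z_h;E]/W$ under $\mathbb P_\infty$, for every $2k\le h<3k$. Average over $h$ and put $\Phi=\exp(Z_{<3k}/36k^2)$. Exponential Markov inequality then gives

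$$\mathbb P_\infty(E\,|\,\mathcal F_n)\lesssim\frac kW\,e^{-ct/k^2}\,\mathbb E[\Phi-1;E].\tag{20}$$

By Eq. (6), $\mathbb E[\Phi-1]\lesssim W/k$. So the first event gives the last term in Eq. (19).

On $E_k$, some vertex $v$ of generation $k/2$ is updated before the return and has a descendant in generation $k$. We sum over $v$ with the many-to-one formula. The path to $v$ starts at $y\in\partial I_n$ with weight $p_y$ and continues as a spine. Condition on this path and its barriers. By (O), the absence of a return up to $v$ is an increasing event in all other barriers. The variable $\Phi\,\mathbf 1\{v\text{ has a descendant in generation }k\}$ is decreasing in them. By Harris's inequality [15], the expectation of the product is at most the product of the expectations.

The second expectation is $O(1/k)$. Indeed, by Eq. (6) the $O(k)$ side branches and the other boundary vertices contribute a bounded factor, since $W\le k$. The cluster of $v$ contributes $O(1/k)$ by Eqs. (5) and (6).

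For the first expectation, cut the path into three equal parts. Let $1-\epsilon$ be the largest barrier in the middle part. The side branches of the first part, restricted to barriers below $1-\epsilon$, precede $v$. Equation (17) and $\mathbb E\epsilon^{a/2}\lesssim k^{-a/2}$ give a factor $C(\Lambda^2/k)^{a/2}$.

Independently, the last part contains a barrier above $1-\omega$, except with probability $e^{-\omega k/6}$. In that case every other boundary vertex with barrier below $1-\omega$ precedes $v$, together with its $(1-\omega)$-cluster. By Eq. (12), these clusters avoid $x$ with probability at most

$$\prod_{y'\ne y}\big[1-(1-\kappa)p_{y'}u(X(y')-x)+2\omega p_{y'}\big]\lesssim\zeta(x)^{1-2\kappa}.$$

Here we used $\omega W\le1$ and $1-(1-\kappa)z\le(1-z)^{1-2\kappa}$ for $0\le z\le1/2$. Altogether, the right side of Eq. (20) is at most

$$Ce^{-ct/k^2}(\Lambda^2/k)^{a/2}\big[\zeta(x)^{1-2\kappa}+e^{-\omega k/6}\big].$$

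Summing over $k$, with $t/k^2+\omega k\ge(\omega^2t)^{1/3}$, proves Eq. (19).

We now sum Eq. (19) over the $O(\Lambda^d)$ visited sites and average over the history. Let $\Xi=n^{-d/4}\sum_x\zeta(x)$, where the sum runs over those sites. The estimates on the history give $\mathbb P_\infty(\omega\le s)\lesssim s\sqrt n$, and hence $\mathbb E_\infty e^{-c(\omega^2t)^{1/3}}\lesssim(n/t)^{1/2}$. They also show that the last term of Eq. (19) contributes less than $n^{d/4}$ times any power of $n/t$. Hölder's inequality absorbs the powers of $\Lambda/n^{1/4}$ and leaves

$$B(n,t)\lesssim n^{d/4}(n/t)^\theta\big[\mathbb E_\infty\Xi+(n/t)^{1/2}\big]^{1-2\kappa}.\tag{21}$$

In $d=3$, the bound $\zeta\le1$ completes the upper bound in Eq. (7). For $d=1,2$ it remains to show that

$$\mathbb E_\infty\Xi\lesssim\eta(n)^{1-\kappa}.\tag{22}$$

This brings in a second length scale. For $d=1,2,3$ respectively, define

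$$\ell(\epsilon)=\epsilon^{-1/3},\ \ [\epsilon\ln(2/\epsilon)]^{-1/2},\ \ \epsilon^{-1/2},\qquad\quad \mu(\ell)=\ell,\ \ \ln\ell,\ \ 1 .$$

For small $\epsilon$ and $\ell=\ell(\epsilon)$ we have $\epsilon\,\ell^2\mu(\ell)\asymp1$. We also have

$$\eta(n)\asymp\big[\ell(n^{-1/2})/n^{1/4}\big]^{4r}.\tag{23}$$

Equation (9) and the Gaussian bounds for simple random walk give, for $|x|\asymp\ell$ and any fixed $C\ge1$,

$$\sum_{1\le j\le C\ell^2}\mathcal P^ju(x)\asymp\ell^{2-d}\sum_{|z|\le\ell}u(z)\asymp\mu(\ell).\tag{24}$$

The same holds with $u$ replaced by $u^\circ=u\,\mathbf 1\{|z|\le\ell\}$. In words, a cluster that visits the origin from distance $\ell$ uses about $\ell^2\mu(\ell)$ barriers to do so. At $\ell=\ell(\epsilon)$, about one of them exceeds $1-\epsilon$.

Let $f_\epsilon(x)$ be the probability that a cluster rooted at $x$ visits the origin, but only at levels below $1-\epsilon$. For $d\le2$ and $\delta<4r$,

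$$f_\epsilon(x)\lesssim\ell(\epsilon)^\delta(1+|x|)^{-2-\delta}.\tag{25}$$

By monotonicity we may take $\epsilon$ small. The probability $g=u-f_\epsilon$ of a visit at a higher level satisfies $g=F\big((1-\epsilon)g+\epsilon u\big)\ge F(g)$. By Eq. (10), it suffices to show that $g\gtrsim\ell^{-2}$ on the shell of radius $\ell=\ell(\epsilon)$.

Let $N$ count the vertices in generations $1$ to $\ell^2$ that lie within distance $\ell$ of the origin and whose clusters visit it. By Eq. (24), $\mathbb EN\asymp\mu$. Let $G$ be the Green function of the walk up to time $\ell^2+1$. For $d\le2$, summing the norms of the $j$-step distributions gives $\|G\|_q\lesssim\ell^{2-d+d/q}$. Split pairs of counted vertices according to whether one descends from the other. The Cauchy-Schwarz and Young inequalities give

$$\mathbb EN^2\lesssim\ell^2\,\mathbb EN+\big[G*(G*u^\circ)^2\big](x)\lesssim\ell^2\mu+\|G\|_2\|G\|_4^2\|u^\circ\|_1^2\lesssim\ell^2\mu^2 .$$

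Given the shape of the cluster, its barriers are independent and uniform on $[0,1]$. Hence $g\ge\mathbb E[1-(1-\epsilon)^N]\ge\lambda\mathbb EN-\lambda^2\mathbb EN^2/2$ for every $\lambda\le\epsilon$. Choosing $\lambda$ a small multiple of $\epsilon$ gives $g\gtrsim\ell^{-2}$, which proves Eq. (25).

To deduce Eq. (22), let $b_J$ be the first spine vertex outside $I_n$. Given $\mathcal F_n$ and $b_J$, the other boundary vertices keep their ordinary conditional law. So $\zeta(x)$ is at most the conditional probability that none of the active ones has a cluster visiting $x$. On that event, every visit to $x$ by a side branch of $b_0,\dots,b_{J-1}$ precedes $b_J$.

Suppose that $J\le h$, and let $1-\epsilon$ be the largest of the first $h$ spine barriers. It is independent of the walk and the side branches. Let $i<J$ be the first index such that $b_i$, or a side branch of $b_i$, visits $x$. By (O), such a side branch visits $x$ only at levels below $1-\epsilon$. The earlier spine vertices and their side branches avoid $x$ altogether. Sum over $z=X_i-x$ and reverse the first $i$ steps. Equations (15) and (25) give

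$$\begin{aligned}\mathbb E_\infty\Big[\sum_x\zeta(x);\,J\le h\Big]&\lesssim\mathbb E\,\ell(\epsilon)^\delta\sum_z(1+|z|)^{-2-\delta}\sum_{i<h}\min\Big[1,\Big(\frac{(1+|z|)^2}{i}\Big)^{a/2}\Big]\\&\lesssim\ell(1/h)^\delta\,h^{(d-\delta)/2}.\end{aligned}$$

In the last line, $a>2$ bounds the sum over $i$ by $C\min[(1+|z|)^2,h]$, and the sum over $z$ uses $\delta<d<2+\delta$. The average of $\ell(\epsilon)^\delta$ is comparable to $\ell(1/h)^\delta$, because $\epsilon$ is the minimum of $h$ uniform variables.

By Eq. (23), the result is $O\big(h^{d/2}\eta(h^2)^{\delta/4r}\big)$. Choose $h=\sqrt n\,\eta(n)^{-\kappa/2}$ and $\delta=4r(1-\kappa/2)$. By Eq. (18) and the moments of $\Lambda$, the event $J>h$ contributes only $O(\eta)$ to $\mathbb E_\infty\Xi$. This proves Eq. (22). Since $\kappa$ is arbitrary, the upper bounds in Eqs. (3), (4) and (7) follow.

The lower bounds rest on an escape event. For a spine started at $z\ne0$, let $\mathcal E_t$ be the event that for some $k$:

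1. $b_0,\dots,b_k$ and the side branches of $b_0,\dots,b_{k-1}$ avoid the origin;
2. the barriers of $b_1,\dots,b_k$ are below $1-c_1t^{-1/2}$;
3. at least $2t$ vertices precede $b_k$.

For a small enough constant $c_1$,

$$\mathbb P_\infty(\mathcal E_t)\gtrsim\min(1,|z|^4/t)^\theta.\tag{26}$$

To see this, use Eq. (18) to choose $k'=C\sqrt t$ so that condition 3 fails for $k'$ with probability at most $1/4$. Next use Eq. (9) to choose $R=C't^{1/4}$ so that a spine started at distance at least $R$ violates condition 1 within $k'$ steps with probability at most $1/4$. By Eq. (16), the spine reaches distance $R$ within $C_1R^2$ steps, respecting condition 1, with the probability on the right of Eq. (26). Let it then run for $k'$ more steps. For small $c_1$, condition 2 fails with probability at most $1/4$ on each of the two stretches. On the first stretch it is independent of condition 1, so Eq. (26) follows.

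The lower bound in Eq. (4) is now immediate. Let the first $s+1$ spine steps go in a straight line with all side children inactive. Then require $\mathcal E_t$ for the descendants of $b_{s+1}$, with $X_s$ as the origin. The case $s=0$ gives $B(n,t)\ge Q(0,n+t)\gtrsim t^{-\theta}$, which settles Eq. (7) for bounded $n$. For large $n$ put $L=(n/C_2)^{1/4}$, with $C_2$ a large constant. The two terms of $\beta$ come from two ways of abandoning a site.

In the first, the activity is trapped in a single long sub-avalanche. Put $\epsilon=c_1t^{-1/2}$. For each $j\in[L^2,2L^2]$, with probability $\gtrsim\epsilon$, the vertex $b_j$ carries the first spine barrier above $1-\epsilon$ and the walk stays within distance $L$ of its start up to time $j$.

Fix $x$ at distance between $2L$ and $3L$ from the start. By Eqs. (9) and (12), a side branch of $b_0,\dots,b_{j-1}$ visits $x$ at a level below $1-\epsilon$ with conditional probability at least some $c_0>0$. This constant does not depend on the large constant $C_2$. By Eq. (5) and Markov's inequality, these side branches contain more than $n/2$ vertices with probability $\lesssim L^2/\sqrt n=C_2^{-1/2}$, which we make smaller than $c_0/2$. So with probability at least $c_0/2$, the site $x$ is visited before $b_j$, and $b_j$ is updated by time $n$.

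Independently, the descendants of $b_j$ realize $\mathcal E_t$ relative to $x$ with probability $\gtrsim(n/t)^\theta$. By condition 2 and (O), their first $2t$ updates are then consecutive in the whole avalanche, so $x$ is abandoned. Summing over $j$ and $x$ gives

$$B(n,t)\gtrsim L^2\epsilon\,L^d(n/t)^\theta\asymp n^{d/4}(n/t)^{\theta+1/2}.\tag{27}$$

In the second way, the site lies near the edge of the avalanche, and all its visits occur at low levels. Now put $\epsilon=L^{-2}$ and $\ell=\ell(\epsilon)\le L$. Call a cluster *light* if it visits the origin, does so only at levels below $1-\epsilon$, and has at most $C_3\ell^4$ vertices.

For large $C_3$, a cluster rooted at distance between $\ell/2$ and $2\ell$ is light with probability $\gtrsim\ell^{-2}$. Indeed, it visits the origin with probability $\gtrsim\ell^{-2}$. By Eq. (5), excluding size above $C_3\ell^4$ or height above $C_3\ell^2$ removes only a small fraction of this. By Eq. (24) and Markov's inequality, we may likewise require that at most $C\ell^2\mu(\ell)$ vertices lie on the paths to the origin. Their barriers are all below $1-\epsilon$ with probability $(1-\epsilon)^{C\ell^2\mu(\ell)}\gtrsim1$.

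By translation invariance, we fix the abandoned site at the origin and sum over the position of the root. Consider the following configuration.

1. A path of length $j\le CL^2$ leaves the spine at $b_i$, where $i\le L^2$ and $|X_i|\ge L$. It ends at a vertex $v$ whose site $z$ satisfies $\ell/2+1\le|z|\le\ell$. All barriers from the root to $v$ are below $1-\epsilon$.
2. Two specified children of $v$ have barriers below $1-\epsilon$ and light clusters. Its other children are inactive.
3. After $b_i$, the spine stays at distance at least $L/2$ from the origin for $L^2$ steps, and meets a barrier above $1-\epsilon$. From there on it realizes $\mathcal E_t$.
4. The spine up to $b_{i+L^2}$, the path to $v$, and all other side branches along them before $b_{i+L^2}$ and $v$ avoid the origin.

These events are disjoint for different $(i,v)$. The index $i$ is the first whose side branches visit the origin, and $v$ is the last common ancestor of those visits.

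Apply the many-to-one formula and read the path backwards, from $v$ through $b_i$ to the root. It is a random walk from $z$ with weight comparable to $\Pi_{j+i}$. By Eq. (16), it reaches distance $3L$ within $O(L^2)$ steps with weight $\gtrsim(\ell/L)^a$. It then stays beyond distance $L$ for $2L^2$ more steps at bounded cost, which leaves $L^2$ choices each for $j$ and $i$. The barrier conditions and the $L^2$ steps in item 3 also have bounded cost. So does the requirement that the spine and the path leave $b_i$ in different directions. There are $\asymp\ell^d$ choices of $z$, and the two light clusters cost $\ell^{-4}$. With Eqs. (23) and (26), the total probability is therefore at least a constant times

$$\ell^d\,L^4\,(\ell/L)^a\,\ell^{-4}\,(n/t)^\theta=L^d(\ell/L)^{4r}(n/t)^\theta\asymp n^{d/4}\eta(n)\,(n/t)^\theta.\tag{28}$$

It remains to check that the visits occur before time $n$. They lie in the $(1-\epsilon)$-cluster of the root, which is updated first. This cluster is contained in the union of $O(L^2)$ path vertices, the two light clusters, and the $(1-\epsilon)$-clusters of $O(L^2)$ side children. Each side child is conditioned only on an event of probability at least $1/2$, so its $(1-\epsilon)$-cluster has mean size at most $2/\epsilon$. The conditional mean of the total is thus $O(L^4)$. For large $C_2$, the total is at most $n$ with conditional probability at least $1/2$. In that case the origin is visited by $I_n$, and $\mathcal E_t$ excludes any further visit before time $2t\ge n+t$. So Eq. (28) is also a lower bound on $B(n,t)$. Together with Eq. (27), this proves Eq. (7) and completes the proof of Eq. (3).

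Equation (3) shows how far the scaling form (1) holds. In $d=3$ the factor $\beta$ is bounded above and below, and $\bar Q\asymp t^{-1/4}(t/t_w)^{-r}$ throughout $t\ge t_w$. In $d=1,2$ the two limits do not commute. At fixed age, $t^{1-d/4}\bar Q$ falls like $x^{-r}$ in $x=t/t_w$. If instead $t_w\to\infty$ at fixed $x$, every limit point falls like $x^{-(r+1/2)+o(1)}$. The two terms of $\beta$ cross at $x\approx t_w^{1/6}$ in $d=1$, and at $x\approx(\ln t_w)^{2\sqrt2-2}$ in $d=2$. The conjecture $r=1/4$ of Ref. [8] thus holds for $d=1$ at fixed age, and fails for $d=2$ in either limit. The amplitude $\eta$ fades very slowly: $t_w^{-1/12}$ is still about $0.3$ at $t_w=10^6$. This may explain why the simulations showed an approximate collapse with an exponent close to $r$.

The exponent also has a geometric meaning. The boundary of the range of super-Brownian motion has dimension $d_\partial=0$, $4-2\sqrt2$ and $(9-\sqrt{17})/2$ for $d=1,2,3$ [10]. Comparison with Eq. (2) gives

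$$r=(d-d_\partial)/D.\tag{29}$$

Reference [7] considered the domain-growth estimate $r=d/D$ and rejected it, because it fits the data in one dimension but not in two. For $M=\infty$, Eq. (29) shows exactly this pattern: the estimate is right when the boundary consists of isolated points, and too large when the boundary is fractal. If Eq. (29) held for $M=1$, it would give $r\approx0.41$ in $d=1$, within the error bar of Ref. [8]. In $d=2$ it would require $d_\partial\approx1.3$, which could be measured separately. This extension is only a conjecture. Our proof uses the independence of different branches, which fails when barriers can be overwritten, and the value of $r$ for finite $M$ remains open.

In trap models of glasses [6], aging is produced by a broad distribution of trapping times that is put in by hand. Here the dynamics generates its own traps, the sub-avalanches of Eq. (27), and they compete with the geometric mechanism of Eq. (28). The multi-trait model thus provides an example of SOC in which aging can be proved from the microscopic rules, with an exponent that the stationary scaling relations do not supply.

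---

[1] P. Bak, C. Tang, and K. Wiesenfeld, Phys. Rev. Lett. **59**, 381 (1987).

[2] P. Bak and K. Sneppen, Phys. Rev. Lett. **71**, 4083 (1993).

[3] M. Paczuski, S. Maslov, and P. Bak, Phys. Rev. E **53**, 414 (1996).

[4] See O. Hénard, arXiv:2611.21862, and references therein.

[5] S. Boettcher and M. Paczuski, Phys. Rev. Lett. **76**, 348 (1996); Phys. Rev. E **54**, 1082 (1996).

[6] J.-P. Bouchaud, J. Phys. I (France) **2**, 1705 (1992).

[7] S. Boettcher and M. Paczuski, Phys. Rev. Lett. **79**, 889 (1997); cond-mat/9702054.

[8] S. Boettcher, Phys. Rev. E **56**, 6466 (1997); cond-mat/9706099.

[9] J.-F. Le Gall and S. Lin, Ann. Probab. **43**, 2701 (2015).

[10] L. Mytnik and E. Perkins, arXiv:1711.03486; J. Hong, L. Mytnik, and E. Perkins, arXiv:1809.04238.

[11] J.-F. Le Gall, arXiv:2611.09503.

[12] For Prim's order on random trees and graphs, see L. Addario-Berry, S. Griffiths, and R. J. Kang, arXiv:0912.0335; N. Broutin and J.-F. Marckert, arXiv:1409.4266.

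[13] H. Kesten, Ann. Inst. H. Poincaré Probab. Statist. **22**, 425 (1986); R. Abraham and J.-F. Delmas, Electron. J. Probab. **19**, no. 2 (2014).

[14] K. B. Athreya and P. E. Ney, *Branching Processes* (Springer, Berlin, 1972); M. Dwass, J. Appl. Probab. **6**, 682 (1969).

[15] T. E. Harris, Proc. Cambridge Philos. Soc. **56**, 13 (1960).
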